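# Recovery of Dirac Equations From the Vacuum in a Small Region

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Dirac field in a static external field, given by any hermitian matrix function that is measurable and locally bounded away from isolated points. We prove that the two-point function of the vacuum, taken at a *single time* in an *arbitrarily small ball*, determines the external field in *all of space*, up to a gauge transformation and a constant. No frequencies or individual solutions are given, and no smoothness or decay of the field is assumed. The same holds for thermal and other stationary states, and we find the exact condition on the decay of their excitations. Inside the ball the recovery is explicit, and it corrects the static formula of Just, Oziewicz and Sucipto.

**Physics and Astronomy Classification Scheme:** 03.70.+k, 03.65.Pm, 02.30.Zz

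## 1. DIFFERENT RECOVERY PROBLEMS

For a static external field $\mathcal B$, the Dirac equation $(i\gamma^\mu\partial_\mu-\mathcal B)\psi=0$ reads

$$i\partial_t\psi=H\psi,\qquad H=D+V(x),\qquad D=-i\alpha\cdot\nabla,\qquad V=\gamma_0\mathcal B=V^\dagger. \tag{1}$$

We use $2\times2$ blocks with $\alpha_j=\operatorname{diag}(\sigma_j,-\sigma_j)$, $\gamma_5=\operatorname{diag}(1,-1)$ and $\Pi_\pm=(1\pm\gamma_5)/2$. The matrices commuting with all $\alpha_j$ are the $c_+\Pi_++c_-\Pi_-$. We call them *chiral scalars*.

Let $Z\subset\mathbb R^3$ have no accumulation point, and let $V$ be measurable and locally bounded on $\Omega=\mathbb R^3\setminus Z$. Nothing is required of $V$ at $Z$ or at infinity. By $H$ we mean any self-adjoint extension of $D+V$ from $C_c^\infty(\Omega)$ in $L^2(\mathbb R^3;\mathbb C^4)$ such that

$$\chi\operatorname{dom}H\subset\operatorname{dom}H\quad\text{for all }\chi\in C_c^\infty(\mathbb R^3)\text{ constant near each point of }Z. \tag{2}$$

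By ellipticity, $\operatorname{dom}H\subset W^{1,2}_{\rm loc}(\Omega)$. Conversely, $\operatorname{dom}H$ contains every $W^{1,2}$ function with compact support in $\Omega$. Condition (2) only forbids boundary conditions that link different points of $Z$. It is automatic if $Z$ is empty. It is also automatic if $Z=\{z\}$, since $(\chi-\chi(z))u$ is then the limit in graph norm of its cutoffs at infinity. Thus Coulomb fields of every strength are admitted.

A state of the quantum field $\psi$ enters only through its equal-time two-point function $\Gamma_{ab}(x,y)=\langle\psi_b(y)^\dagger\psi_a(x)\rangle$. This is the kernel of an operator $0\le\Gamma\le1$. We assume the state *stationary*, so that $\Gamma$ commutes with $e^{-itH}$. For the vacuum, $\Gamma$ is the Dirac sea $P=1_{(-\infty,0)}(H)$, formally the sum of $u^\sigma(x)u^\sigma(y)^\dagger$ over the solutions with frequency $\omega_\sigma<0$.

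Let $\rho$ be a nondecreasing function on $[1,\infty)$ with $\rho(\lambda)\ge5\log\lambda$. We say that the pair $(H,\Gamma)$ is *of class $\rho$* if, for some constants $b,C\ge0$,

$$\big\|1_{\{|H|\ge\lambda+b\}}(\Gamma-P)\big\|\le Ce^{-\rho(\lambda)}\qquad(\lambda\ge1). \tag{3}$$

Adding a real constant to $H$ preserves the class. The decisive condition will be

$$\int_1^\infty\rho(\lambda)\,\lambda^{-2}\,d\lambda=\infty. \tag{4}$$

The vacuum belongs to every class, as does the sea filled to any other level. A thermal state $\Gamma=(1+e^{(H-\mu)/\tau})^{-1}$ is of class $a\lambda+5\log\lambda$ for $0<a<1/\tau$. Any two of these states therefore share a class that satisfies (4).

Our data are $\Gamma_U=1_U\Gamma1_U$ for one nonempty connected open set $U$. When comparing two pairs we use the union of their sets $Z$. We also remove $Z$ from $U$, which changes neither $\Gamma_U$ nor the connectedness of $U$.

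Earlier work treats three related problems, and ours is a fourth.

**(a)** Just, Oziewicz & Sucipto (2000) extract $\mathcal B(x)$ from the singularity of the time ordered product at $x$. For static fields they deduce a Recovery Theorem in terms of the solutions with one sign of the frequency. Their formulas give the field only at the points where the data are taken.

**(b)** In nonrelativistic theory, the ground state density in all of space determines the potential (Hohenberg & Kohn 1964; see Garrigue 2019 for proofs and extensions). A small ball suffices for Coulomb systems, because there the density is real analytic away from the nuclei (Mezey 1999).

**(c)** The boundary control method (Belishev 1987) gives global results from local data that involve time or frequencies (Helin *et al.* 2018, Kurylev *et al.* 2018). Kurylev & Lassas (2009) recover Dirac operators from boundary values of waves at all times, or from eigenvalues together with boundary values of eigenfunctions. Their potential must anticommute with a chirality operator, which excludes electrostatic fields. Following Feizmohammadi *et al.* (2025), Quan & Uhlmann (2022) recover the Dirac operator of a Dirac bundle on a closed manifold from one fractional power restricted to an open set. These works assume smooth coefficients. They also determine the geometry, which we take to be flat.

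**(d)** Here the data are local in space and belong to one instant, while the conclusion is global. For the vacuum they are part of a projection, which records only the *sign* of each frequency. All 16 components of $V$ are unknown, even on $U$, and may be discontinuous everywhere. We know of no earlier global result from such data, even for smooth $V$.

Section 2 recovers $V$ on $U$, and Section 3 compares the result with (a). Sections 4–6 pass from $U$ to all of space. Section 7 shows that (4) is necessary, and Section 8 states the theorem thus proved.

## 2. THE LOCAL FORMULA

**Finite speed.** Let $\varphi(x)=\eta(|x-x_0|)$, where $\eta$ is real, smooth and compactly supported, $|\eta'|\le1$, and $\eta$ is constant near $0$ and near each $|z-x_0|$ with $z\in Z$. For $f\in\operatorname{dom}H$ and $s>0$, condition (2) shows that $w=e^{-s\varphi}e^{-itH}f$ lies in $\operatorname{dom}H$ and solves $i\dot w=Hw-is(\alpha\cdot\nabla\varphi)w$. Hence $\|w(t)\|\le e^{s|t|}\|w(0)\|$, and by density this holds for all $f$.

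Given $R>r+|t|$, take $\eta$ equal to a constant larger than $|t|$ on $[0,r]$ and zero beyond $R$. Letting $s\to\infty$ gives

$$e^{-itH}L^2(B(x_0,r))\subset L^2(B(x_0,r+|t|)). \tag{5}$$

Suppose that $V_1=V_2$ on an open set $O\subset\Omega$ and that $f\in C_c^\infty(O)$. Then

$$e^{-itH_1}f=e^{-itH_2}f\qquad\text{for }|t|<\operatorname{dist}(\operatorname{supp}f,\mathbb R^3\setminus O). \tag{6}$$

Indeed, by (5) and a partition of unity, the left side has compact support in $O$. It therefore lies in $\operatorname{dom}H_2$ and solves the second equation too.

Now take $q\in C_c^\infty(-r,r)$ such that $\hat q(\omega)=\int q(t)e^{it\omega}dt$ has integral 1. It defines a smoothed step

$$F(\omega)=\int_\omega^\infty\hat q=F(0)-\int q(t)\,\frac{e^{it\omega}-1}{it}\,dt, \tag{7}$$

which differs from $1_{(-\infty,0)}$ by a rapidly decreasing function. By (6), $F(H_1)f=F(H_2)f$ whenever the distance in (6) is at least $r$.

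**The singularity of $\Gamma$.** Since $|D|^{-1}$ has the kernel $(2\pi^2|z|^2)^{-1}$, where $z=x-y$, the free sea $\frac12(1-D/|D|)$ has for $z\neq0$ the kernel

$$\Gamma_0(z)=-\frac{i\,\alpha\cdot z}{2\pi^2|z|^4},\qquad\text{with}\qquad\Gamma_0(z)^{-1}=2\pi^2i\,|z|^2\,\alpha\cdot z .$$

Let $B=B(x_0,r)$ with $\overline{B(x_0,2r)}\subset\Omega$. We shall show that, for a pair of any class $\rho$, the kernel of $\Gamma$ is a function off the diagonal, and that

$$\Gamma(x,y)=\Gamma_0(x-y)+O(|x-y|^{-2})\qquad\text{a.e. on }B\times B. \tag{8}$$

First, an operator $A$ commuting with $H$ has a bounded kernel on $B\times B$ if $(1+H^2)^2A$ is bounded. To see this, let $u\in\operatorname{dom}H^2$. Then $u,Hu\in W^{1,2}_{\rm loc}\subset L^6_{\rm loc}$ on $\Omega$, so $Du\in L^6_{\rm loc}$ and $u\in W^{1,6}_{\rm loc}\subset L^\infty_{\rm loc}$. Thus $1_B(1+H^2)^{-1}$ maps $L^2$ boundedly to $L^\infty$. By duality, $1_BA1_B$ maps $L^1$ boundedly to $L^\infty$, as required.

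Put $\tilde H=D+1_{B(x_0,2r)}V$ and $F_\tau(\omega)=(1+e^{\omega/\tau})^{-1}$. We have $F(H)=F(\tilde H)$ on $L^2(B)$, so on $B\times B$

$$\Gamma-\Gamma_0=[\Gamma-F(H)]+[F-F_\tau](\tilde H)+[F_\tau(D)-\Gamma_0]+[F_\tau(\tilde H)-F_\tau(D)].$$

The first three terms have bounded kernels by the preceding remark. For the first we sum (3) over dyadic $\lambda$ and use $\rho\ge5\log\lambda$. For the fourth we use

$$F_\tau(\omega)=\tfrac12-\tau\sum_{n\in\mathbb Z}(\omega-i\eta_n)^{-1},\qquad\eta_n=(2n+1)\pi\tau,$$

which converges boundedly when opposite $\eta_n$ are paired.

For real $\eta\ne0$, the kernel of $(D-i\eta)^{-1}$ is $(D+i\eta)e^{-|\eta||z|}/(4\pi|z|)$. It is bounded by a constant times $k(z)=|z|^{-2}e^{-3|\eta||z|/4}$. With $l(z)=|z|^{-1}e^{-|\eta||z|/2}$ we have

$$k*k\le Cl,\qquad k*l\le C|\eta|^{-1}l .$$

In both cases the triangle inequality extracts the factor $e^{-|\eta||z|/2}$. The first bound then follows from $|z|^{-2}*|z|^{-2}=C|z|^{-1}$. The second follows from Newton's theorem for the radial density $|z|^{-2}e^{-|\eta||z|/4}$.

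Hence for large $|\eta|$ the Neumann series bounds the kernel of $(\tilde H-i\eta)^{-1}-(D-i\eta)^{-1}$ by $Cl$. For large $\tau$ this applies to every $\eta_n$. Since $\tau\sum_n e^{-|\eta_n||z|/2}\le C/|z|$, we obtain (8).

**The recovery.** From the data we form the distribution

$$M(x,y)=i\sum_j\big(\alpha_j\,\partial_{x_j}\Gamma(x,y)+\partial_{y_j}\Gamma(x,y)\,\alpha_j\big).$$

Stationarity gives $\langle Hf,\Gamma g\rangle=\langle f,\Gamma Hg\rangle$ for $f,g\in C_c^\infty(U)$. Off the diagonal of $B\times B$, with $B\subset U$, this says

$$M(x,y)=V(x)\Gamma(x,y)-\Gamma(x,y)V(y). \tag{9}$$

So $M$ is a function there. By (8), with $\hat z=z/|z|$,

$$M(x,y)\Gamma_0(z)^{-1}=V(x)-(\alpha\cdot\hat z)V(y)(\alpha\cdot\hat z)+O(|z|).$$

By Lebesgue's differentiation theorem, the mean over $y\in B(x,\varepsilon)$ tends for almost every $x$ to $\Lambda V(x)$, where

$$\Lambda V=V-\tfrac13\sum_j\alpha_jV\alpha_j .$$

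From $\sum_j\sigma_j\sigma_k\sigma_j=-\sigma_k$ we find the eigenvalues of $\Lambda$:

| | multiple of $1$ | traceless |
|---|---|---|
| diagonal blocks | $0$ | $4/3$ |
| off-diagonal blocks | $2$ | $2/3$ |

Write $V=V'+\Phi_+\Pi_++\Phi_-\Pi_-$ with $\Phi_\pm=\frac12\operatorname{tr}(\Pi_\pm V)$. On the 14 components of $V'$ the map $\Lambda$ is invertible. Hence, almost everywhere in $U$,

$$V'(x)=\Lambda^{-1}\lim_{\varepsilon\to0}\frac{3}{4\pi\varepsilon^3}\int_{|y-x|<\varepsilon}M(x,y)\,\Gamma_0(x-y)^{-1}\,dy. \tag{10}$$

The two remaining components follow from the diagonal blocks of (9):

$$\big(\Phi_\pm(x)-\Phi_\pm(y)\big)\,\Pi_\pm\Gamma(x,y)\Pi_\pm=\Pi_\pm\big[M(x,y)-V'(x)\Gamma(x,y)+\Gamma(x,y)V'(y)\big]\Pi_\pm. \tag{11}$$

By (8), $\Pi_\pm\Gamma(x,y)\Pi_\pm\ne0$ for $y$ near $x$. Thus (11) determines each $\Phi_\pm$ on the connected set $U$ up to a constant. For two pairs we conclude that

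$$\Gamma_{1,U}=\Gamma_{2,U}\quad\Longrightarrow\quad V_2-V_1=c\ \text{ on }U,\qquad[c,\Gamma_{1,U}]=0, \tag{12}$$

where $c$ is a constant hermitian chiral scalar. The last equality follows by subtracting the stationarity relations for $H_1$ and $H_2$.

## 3. A VERIFICATION AND A CORRECTION

For the free field, $V=m\gamma_0$ with $m>0$, the vacuum has $\Gamma=\frac12-\frac12(D+m\gamma_0)E^{-1}$ with $E=(m^2-\Delta)^{1/2}$. Then $M$ is the kernel of $-[D,\Gamma]=-m\gamma_0DE^{-1}$. The kernel of $E^{-1}$ is $mK_1(m|z|)/(2\pi^2|z|)$, so

$$M=2m\gamma_0\Gamma_0(z)+O(|z|^{-1}).$$

Since $\Lambda\gamma_0=2\gamma_0$, formula (10) returns $m\gamma_0$.

The constant in (12) cannot be removed. For real $c$ with $|c|<m$, the field $V=m\gamma_0+c$ has the same solutions $u^\sigma$ as the free one, and the same signs of the frequencies. The equal-time formula that closes Section 5 of Just *et al.* (2000) expresses the whole field through these solutions and signs alone. It therefore cannot hold, and their Recovery Theorem, which admits this limit, is not correct as stated. The cause is that the time derivatives of the phase factors are dropped on the way from their covariant formula to the static one.

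The missing term is the kernel of $H\Gamma$. For the vacuum it is formally the sum of $\omega_\sigma u^\sigma(x)u^\sigma(y)^\dagger$ over $\omega_\sigma<0$. From $V\Gamma=H\Gamma-D\Gamma$ and (8) we get, for almost every $x$,

$$V(x)=\operatorname*{ess\,lim}_{y\to x}\big[(H\Gamma)(x,y)+i\alpha\cdot\nabla_x\Gamma(x,y)\big]\,\Gamma_0(x-y)^{-1}. \tag{13}$$

This is a correct static formula, and its derivation needs no quantum fields, as those authors asked in their closing Question. Unlike (10) and (11), it requires the frequencies. We shall not use it.

## 4. FROM ONE TIME TO ALL TIMES

We need the following theorem of Levinson and Beurling (Koosis 1988, Chapter VII).

*If a finite complex measure $\nu$ on $\mathbb R$ satisfies $\int_1^\infty\lambda^{-2}\log|\nu|([\lambda,\infty))\,d\lambda=-\infty$, and its Fourier transform vanishes on an interval of positive length, then $\nu=0$.*

By reflection the same holds for the left tail. For vacuum and thermal states, analytic continuation in time would suffice. The argument below is then of the kind introduced by Reeh & Schlieder (1961), and used for Dirac operators by Bär & Strohmaier (2001).

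Consider two pairs of a class $\rho$ satisfying (4), and suppose that

$$\Gamma_{1,U}=\Gamma_{2,U}\qquad\text{and}\qquad V_1=V_2\ \text{ on }U. \tag{14}$$

Let $E_j$ be the spectral measure of $H_j$. For $f,g\in C_c^\infty(U)$ put

$$\nu_-(d\omega)=\langle f,\Gamma_1E_1(d\omega)g\rangle-\langle f,\Gamma_2E_2(d\omega)g\rangle,$$

and define $\nu_+$ in the same way with $1-\Gamma_j$ in place of $\Gamma_j$.

For small $|t|$, the vectors $e^{-itH_1}g$ and $e^{-itH_2}g$ coincide and are supported in $U$, by (5) and (6). So by (14) the Fourier transforms of both measures vanish near $t=0$. Moreover, (3) and the Schwarz inequality give

$$|\nu_-|([\lambda+b,\infty))+|\nu_+|((-\infty,-\lambda-b])\le Ce^{-\rho(\lambda)}.$$

By (4) and the quoted theorem, $\nu_-=\nu_+=0$. Hence, for all $t\in\mathbb R$ and by density for all $f,g\in L^2(U)$,

$$\langle f,e^{-itH_1}g\rangle=\langle f,e^{-itH_2}g\rangle,\qquad\langle f,\Gamma_1e^{-itH_1}g\rangle=\langle f,\Gamma_2e^{-itH_2}g\rangle. \tag{15}$$

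## 5. ROUGH BACKGROUNDS

We next need unique continuation across timelike surfaces. For smooth $V$ one squares the Dirac equation and applies the theorem of Tataru (1995), as Kurylev & Lassas (2009) do. Squaring differentiates $V$, so we give a proof for bounded $V$. The Gaussian multiplier, and the way it is removed at the end, are due to Tataru (1995) and Hörmander (1997). We avoid derivatives of $V$ by cutting off the spatial frequencies before squaring.

Write $X=(X_0,\dots,X_3)=(t,x)$, with Euclidean products and norms. Let $u\in L^2$ solve (1) near $X=0$ in the sense of distributions, with $V$ bounded. Suppose that, near $0$,

$$\operatorname{supp}u\subset\{N\cdot X\le\kappa|X|^2\},\qquad N=(a,n),\quad|a|<1=|n|,\quad\kappa\ge0. \tag{16}$$

We shall prove that *$u$ vanishes near $0$*.

**The weight.** Put

$$A=\frac{24\kappa+62}{(1-a^2)^2},\qquad\phi=N\cdot X+\tfrac A2(N\cdot X)^2-(\kappa+2)|X|^2 .$$

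The Hessian of $\phi$ is $S=ANN^T-(2\kappa+4)I$. Fix $\epsilon>0$ with $\epsilon\|S\|^2\le1$.

The function $s+As^2/2$ increases near $s=0$, so (16) gives $\phi\le-|X|^2$ on $\operatorname{supp}u$ near $0$. Choose a smooth cutoff $\chi$, equal to 1 near $0$, whose support is small enough for this inequality and the equation to hold on it. We may take $V$ bounded on all of $\mathbb R^3$.

For small $h>0$ define

$$p_\mu=-ih\partial_\mu,\qquad Q=e^{-\epsilon p_0^2/2h},\qquad v=Qe^{\phi/h}\chi u .$$

The operator $Q$ is convolution in $t$ with a normalized Gaussian of variance $\epsilon h$. It commutes with the static $V$, and $Qt=(t+i\epsilon p_0)Q$. Therefore $Qe^{\phi/h}p_\mu=Y_\mu Qe^{\phi/h}$, where

$$Y_\mu=p_\mu-\epsilon S_{\mu0}\,p_0+i(N+SX)_\mu .$$

From $[p_\mu,X_\nu]=-ih\delta_{\mu\nu}$ we compute

$$[Y_\mu,Y_\nu]=0,\qquad[Y_\mu^*,Y_\nu]=2hS'_{\mu\nu},\qquad S'_{\mu\nu}=S_{\mu\nu}-\epsilon S_{\mu0}S_{0\nu}. \tag{17}$$

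Our choice of $\epsilon$ gives $S'\ge ANN^T-(2\kappa+5)I$.

The Dirac equation reads $(p_0+\alpha\cdot p+hV)u=0$, where $p=(p_1,p_2,p_3)$. With $L=Y_0+\alpha\cdot Y$ it becomes

$$Lv=-hVv+g,\qquad g=Qe^{\phi/h}(p_0\chi+\alpha\cdot p\chi)\,u. \tag{18}$$

The derivatives of $\chi$ vanish near $0$. So $g$, $Xg$ and $p_0g$ are exponentially small, by which we mean $O(e^{-d/h})$ in $L^2(\mathbb R^4)$ for some $d>0$.

**Localization.** We claim that $v$ is exponentially small as well. If not, there is a sequence $h\to0$ along which $\|v\|\ge e^{-o(1)/h}$. We work along this sequence until we reach a contradiction.

Fix $\delta>0$. By the form of $Q$, the part of $p_0v$ with $|p_0|>\delta$ is exponentially small. The part of $Xv$ with $|X|>2\delta$ is also exponentially small. This holds because $e^{\phi/h}\chi u$ is $O(e^{-\delta^2/h})$ outside $|X|\le\delta$, and the Gaussian has exponentially small tails beyond $\delta$.

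Divide $v$ and $g$ by $\|v\|$, which leaves exponentially small terms exponentially small. As $\delta$ was arbitrary, we now have

$$\|v\|=1,\qquad\|Xv\|+\|p_0v\|=o(1). \tag{19}$$

Since $V$ commutes with $X$ and $p_0$, equation (18) gives

$$\|Lv\|+\|XLv\|+\|p_0Lv\|=O(h). \tag{20}$$

In particular $\alpha\cdot p\,v=-i(a+\alpha\cdot n)v+o(1)$, so that

$$\sum_{j=1}^3\|p_jv\|^2=\|\alpha\cdot p\,v\|^2\le4+o(1). \tag{21}$$

**The commutator.** Let $J$ be a smooth, compactly supported function of $p$ with $0\le J\le1$ and $J=1$ for $|p|\le4$. Put $w=Jv$. This is a Schwartz function, being the convolution of a compactly supported $L^2$ function with a Schwartz function. By (21), $\frac12\le\|w\|^2\le1$ for small $h$.

By (17), the operator $W=(Y_0-\alpha\cdot Y)L$ equals $\sum_\mu Y_\mu Y^\mu$, where $Y^0=Y_0$ and $Y^j=-Y_j$. We estimate $Ww$ from above and from below.

As $L$ is affine in $X$, we have $Lw=JLv+hJ_1v$, where $J_1$ is a smooth, compactly supported matrix function of $p$. Every such function $J'$ satisfies

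$$\|(Y_0-\alpha\cdot Y)J'f\|\le C\big(\|f\|+\|Xf\|+\|p_0f\|\big).$$

Hence (19) and (20) give

$$\|Ww\|^2=O(h^2). \tag{22}$$

On the other hand, (17) gives $[Y_\mu^*,W]=4h\sum_\nu S'_{\mu\nu}Y^\nu$. It follows that

$$[W^*,W]=8h\sum_{\mu,\nu}S'_{\mu\nu}Y^{\mu*}Y^\nu+\text{const}\cdot h^2 .$$

Since $\|Ww\|^2\ge\langle w,[W^*,W]w\rangle$, the lower bound on $S'$ yields

$$\|Ww\|^2\ge8h\Big(A\big\|\textstyle\sum_\mu N_\mu Y^\mu w\big\|^2-(2\kappa+5)\sum_\mu\|Y_\mu w\|^2\Big)-O(h^2). \tag{23}$$

By (19) and $[X,J]=O(h)$, we have $Y_0w=iaw+o(1)$ and $Y_jw=(p_j+in_j)w+o(1)$. With (21) this gives $\sum_\mu\|Y_\mu w\|^2\le6+o(1)$. It also gives

$$\sum_\mu N_\mu Y^\mu w=-\big(n\cdot p+i(1-a^2)\big)w+o(1).$$

As $n\cdot p$ is symmetric, the squared norm of this vector is at least $\frac12(1-a^2)^2-o(1)$. By the choice of $A$, the bracket in (23) is at least $1-o(1)$. This contradicts (22).

Thus the original $v$ satisfies $\|v\|\le e^{-d/h}$ for some $d>0$ and all small $h$.

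**Removing the weight.** Let $f$ have its Fourier transform in $C_c^\infty(\mathbb R^4)$, and put

$$\Xi(\zeta)=\int e^{\zeta(\phi+d)}f^\dagger\chi u\,dX .$$

This function is entire of exponential type and bounded on the imaginary axis. It is bounded on the positive real axis too, because $\Xi(1/h)=e^{d/h}\langle Q^{-1}f,v\rangle$ and $Q^{-1}f$ stays bounded as $h\to0$. By the Phragmén–Lindelöf theorem in two quadrants, $\Xi$ is bounded for $\operatorname{Re}\zeta\ge0$.

By the Paley–Wiener theorem, the image of the measure $f^\dagger\chi u\,dX$ under $\phi+d$ is then supported in $(-\infty,0]$. So $\int\eta(\phi+d)f^\dagger\chi u\,dX=0$ for every $\eta\in C_c^\infty(0,\infty)$. These $f$ are dense, hence $\chi u=0$ where $\phi>-d$. This set is a neighborhood of $0$, as asserted.

**Propagation.** Now let $u(t)=e^{-itH}u_0$. Suppose that $0<\ell<T$ and $\overline{B(y,r+\ell)}\subset\Omega$. We show that

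$$u=0\text{ on }(-T,T)\times B(y,r)\quad\Longrightarrow\quad u=0\text{ on }(-T+\ell,T-\ell)\times B(y,r+\ell). \tag{24}$$

Take $0<r'<r$ and $0<T'<T-\ell$. Choose $k\in C_c^\infty(-T,T)$ with $0\le k\le\ell$, $|k'|<1$, and $k=\ell$ on $[-T',T']$. For $0\le s\le1$ consider the compact sets

$$\{(t,x):\ t\in\operatorname{supp}k,\ \ |x-y|\le r'+sk(t)\}.$$

The set with $s=0$ misses $\operatorname{supp}u$. If the set with $s=1$ meets it, there is a first $s$ with a point of contact. At that point $|x-y|\ge r$, so $k(t)>0$. Near it, $\operatorname{supp}u$ lies in $\{r'+sk(t)-|x-y|\le0\}$, and the point itself gives equality. After a translation, Taylor's formula yields (16) with $a=sk'(t)$. Then $u$ vanishes near the point of contact, which is impossible. Letting $r'\to r$ and $T'\to T-\ell$ proves (24).

Suppose that $u=0$ on $(-T,T)\times B(x_0,r)$ with $x_0\in\Omega$. Let $x_1\in B(x_0,T)$ be such that the segment from $x_0$ to $x_1$ misses $Z$. This excludes only points on finitely many rays. Decrease $r$ until the closed $2r$-neighborhood of the segment lies in $\Omega$. By (24) we can move the ball along the segment in steps $\ell\le r$, losing the total time $|x_1-x_0|<T$. Hence $u_0=0$ near $x_1$, and so almost everywhere in $B(x_0,T)$.

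Let $\mathcal K(x_0,r,T)$ be the closed span of the $e^{-itH}f$ with $|t|<T$ and $f\in L^2(B(x_0,r))$. We have just shown that every vector orthogonal to it vanishes on $B(x_0,T)$. Together with (5), this gives

$$L^2(B(x_0,T))\subset\mathcal K(x_0,r,T)\subset L^2(B(x_0,T+r)). \tag{25}$$

## 6. THE GLOBAL RECOVERY

We first keep the assumptions of Section 4, including (14). The use of (25) below is a flat-space form of the boundary control method.

Define

$$G\,e^{-itH_1}f=e^{-itH_2}f\qquad(t\in\mathbb R,\ f\in L^2(U)).$$

By the first identity in (15), this extends to a well defined linear isometry between the spans of these vectors. Both spans are dense by (25), so $G$ is unitary. Using also the second identity in (15), we obtain

$$H_2=GH_1G^{-1},\qquad\Gamma_2=G\Gamma_1G^{-1},\qquad G=1\text{ on }L^2(U). \tag{26}$$

**$G$ is a multiplication.** If $B(x_0,r)\subset U$, then $G$ maps $\mathcal K_1(x_0,r,T)$ onto $\mathcal K_2(x_0,r,T)$. Letting $r\to0$ in (25), we see that $G$ and $G^{-1}$ preserve $L^2(B(x_0,T))$ for every $T$. So $G$ commutes with all bounded functions of $|x-x_0|$.

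For $x_0,x_1\in U$ and real $s$, it therefore commutes with $\exp is(|x-x_0|^2-|x-x_1|^2)$. Up to constant factors, these functions are all the plane waves. Hence $G$ commutes with every scalar multiplication, and so it is multiplication by a measurable unitary matrix $G(x)$.

**$G$ is a gauge transformation.** By (26), $G$ maps $C_c^\infty(\Omega)$ into $\operatorname{dom}H_2$, so $G\in W^{1,2}_{\rm loc}(\Omega)$. For $f\in C_c^\infty(\Omega)$, the equation $H_2Gf=GH_1f$ reads

$$-i\sum_j[\alpha_j,G]\,\partial_jf+\big(-i\alpha\cdot\nabla G+V_2G-GV_1\big)f=0 .$$

Taking $f$ constant on a ball, and then linear on it, shows that all coefficients vanish. Thus $G(x)$ is a chiral scalar, and its gradient is locally bounded. Since $\Omega$ is simply connected, $G=e^{i\theta}$ with $\theta=\theta_+\Pi_++\theta_-\Pi_-$. Here the $\theta_\pm$ are real, locally Lipschitz on $\Omega$, and zero on $U$. We obtain

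$$V_2=e^{i\theta}V_1e^{-i\theta}-\alpha\cdot\nabla\theta. \tag{27}$$

In (27) the diagonal blocks change exactly by $-\alpha\cdot\nabla\theta$. So if their traceless parts agree for $V_1$ and $V_2$, then $G=1$.

**The constant.** Finally assume only $\Gamma_{1,U}=\Gamma_{2,U}$, and take $c$ from (12). If $c_+=c_-$, then the pairs $(H_1+c,\Gamma_1)$ and $(H_2,\Gamma_2)$ are of class $\rho$ and satisfy (14). The preceding argument applies to them.

If $c_+\ne c_-$, then (12) shows that $\gamma_5$ commutes with $\Gamma_{1,U}$. Hence the pair $(\gamma_5H_1\gamma_5,\gamma_5\Gamma_1\gamma_5)$ has the same data as $(H_1,\Gamma_1)$. The difference $\gamma_5V_1\gamma_5-V_1$ has vanishing diagonal blocks everywhere. By (12) it is a chiral scalar on $U$, so it is zero there.

These two pairs therefore satisfy (14), and their $G$ equals 1 by the remark after (27). Now (26) says that $\gamma_5$ commutes with $H_1$ and $\Gamma_1$ in all of space. We may then shift the two chiralities separately, so $(H_1+c,\Gamma_1)$ is again a stationary pair of class $\rho$. Together with $(H_2,\Gamma_2)$ it satisfies (14).

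In both cases we have proved

$$H_2=e^{i\theta}(H_1+c)\,e^{-i\theta},\qquad\Gamma_2=e^{i\theta}\,\Gamma_1\,e^{-i\theta}. \tag{28}$$

Conversely, (28) with $\theta=0$ on $U$ gives $\Gamma_{1,U}=\Gamma_{2,U}$.

## 7. REMARKS ON THE HYPOTHESES

Suppose that (4) fails. We then construct states that do not detect distant fields, using a classical infinite product (Ingham 1934). Conditions of this type also occur in an inverse problem for waves with disjoint data (Ylinen 2026).

For $k=1,2,\dots$ let $\lambda_k=\inf\{\lambda\ge1:\rho(\lambda)\ge k\}$. Then

$$\sum_k\frac1{\lambda_k}=\sum_k\int_{\lambda_k}^\infty\frac{d\lambda}{\lambda^2}\le\int_1^\infty\frac{\rho(\lambda)}{\lambda^2}\,d\lambda<\infty .$$

With $e=\exp1$, the product

$$s(\omega)=\prod_k\frac{\sin(e\omega/\lambda_k)}{e\omega/\lambda_k}$$

is therefore the Fourier transform of a nonzero smooth function supported in $[-R,R]$, where $R=e\sum_k\lambda_k^{-1}$. For $|\omega|\ge1$, every factor with $k\le\rho(|\omega|)$ has modulus at most $1/e$. Hence $|s(\omega)|\le e^{1-\rho(|\omega|)}$.

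Use $\hat q=s^2/\int s^2$ in (7). Then $0\le F\le1$. As $e^{-\rho}$ is integrable,

$$|F(\omega)-1_{(-\infty,0)}(\omega)|\le Ce^{-\rho(\lambda)}\qquad\text{for }|\omega|\ge\lambda\ge1 .$$

So $(H,F(H))$ is of class $\rho$ for every $H$.

Let $U$ be bounded. Take $V_1=m\gamma_0$ and $V_2=m\gamma_0+\Phi$, where $\Phi\ne0$ is a real test function supported at distance more than $2R$ from $U$. By (6) and (7), $F(H_1)$ and $F(H_2)$ have the same data on $U$. Yet (28) fails, since it would make $\operatorname{tr}(V_2-V_1)=4\Phi$ constant.

The restriction to static fields is also needed. A field switched on at spacelike separation from $U$ does not affect the data, by causality.

## 8. RESULTS AND A QUESTION

Sections 2 and 4–7 together prove the following.

**Global Recovery Theorem:** *Let $U\subset\mathbb R^3$ be nonempty, open and connected. Consider stationary pairs $(H,\Gamma)$ of class $\rho$, as defined by (1)–(3).*

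*(i) Formulas (10) and (11) recover $V$ on $U$ from $\Gamma_U$, up to a constant chiral scalar.*

*(ii) Suppose that (4) holds. Then two pairs have the same $\Gamma_U$ if and only if*

$$H_2=e^{i\theta}(H_1+c)\,e^{-i\theta},\qquad\Gamma_2=e^{i\theta}\,\Gamma_1\,e^{-i\theta}\qquad\textit{on all of }\mathbb R^3,$$

*for some hermitian chiral scalars $\theta$ and $c$. Here $\theta$ is locally Lipschitz on $\Omega$ and vanishes on $U$. The matrix $c$ is constant, and it is a multiple of the identity unless $\gamma_5$ commutes with $H_1$ and $\Gamma_1$. This applies in particular to all vacuum and thermal states.*

*(iii) If (4) fails, the conclusion of (ii) is false for every bounded $U$, even for smooth, compactly supported electrostatic fields.*

For $V=m\gamma_0+\Phi-\alpha\cdot\mathbf A$ with a constant $m>0$, equation (27) forces $\theta_+=\theta_-$. The vacuum in any ball thus determines the mass, and the electric and magnetic fields everywhere. For a Coulomb field we get $\theta=0$ and $c=0$. The data then fix the position and charge of the nucleus and the self-adjoint extension, however far away the ball lies.

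For two thermal states, inverting the Fermi function in (28) gives

$$(H_2-\mu_2)/\tau_2=e^{i\theta}(H_1-\mu_1)e^{-i\theta}/\tau_1 .$$

Since $H_2-e^{i\theta}H_1e^{-i\theta}$ is bounded and $H_1$ is not, $\tau_1=\tau_2$. So the temperature is recovered as well, and $V-\mu$ is determined up to gauge with no free constant.

Compared with (a) of Section 1, the field is now determined where no data were taken. Compared with (b), no analyticity is needed, though we use the two-point function instead of the density. Compared with (c), we need neither time dependent data nor frequencies, and the potential is rough and of arbitrary matrix type. Outside $U$ we have proved uniqueness only, and we claim no stability.

Our proof starts from the singularity of $\Gamma$ on the diagonal. This leaves a

**Question:** *Is the external field also determined, up to gauge and a constant, by the vacuum correlations $1_UP1_{U'}$ between two balls at positive distance?*
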